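# Generic bases of surface cluster algebras by induction on a sink

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiß, Labardini-Fragoso and Schröer proved that generically τ⁻-reduced components of Jacobian algebras can be mutated. They deduced that generic Caldero–Chapoton functions form a basis of the cluster algebra of a surface with at least two boundary marked points, for arbitrary geometric coefficients. We give short proofs of both theorems. The first follows by writing the representation varieties before and after mutation, stratum by stratum, as bundles over the same base. The second follows by induction on a sink of the quiver. It needs no full-rank basis theorem, reddening sequence, theta function or change of coefficients.

## 1. Introduction

### Setting

Let $Q$ be a finite loop-free quiver with vertex set $V$. Let $W$ be a potential and $\Lambda$ the completed Jacobian algebra over $\mathbb C$. Paths are composed from right to left. Modules are finite-dimensional, so they are the nilpotent representations killed by all $\partial_aW$.

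A *decorated module* is a pair $(M,v)$ with $v\in\mathbb N^V$. Those with dimension vector $d$ and decoration $v$ form a $\mathrm{GL}_d$-variety $\operatorname{Rep}_\Lambda(d,v)$. With $S_i$ the simple module at $i$, put
$$g_i(M,v)=-\dim\operatorname{Hom}(S_i,M)+\dim\operatorname{Ext}^1(S_i,M)+v_i,\qquad \hat y_j=\prod_{j\to i}x_i\Big/\prod_{i\to j}x_i,$$
$$F_M(\hat y)=\sum_e\chi(\operatorname{Gr}_e(M))\,\hat y^e,\qquad CC(M,v)=x^{g(M,v)}F_M(\hat y).$$

A *family* is an irreducible closed $\mathrm{GL}_d$-stable subset $Z\subseteq\operatorname{Rep}_\Lambda(d,v)$. Every irreducible component is a family. The functions above are constructible, so they have generic values $g(Z)$, $F_Z$ and $CC(Z)$.

A component $Z$ is (generically) *τ⁻-reduced* if the orbit of a general $(M,v)\in Z$ has codimension $\dim\operatorname{End}(M)+d\cdot g(Z)$ in $Z$. That orbit has dimension $d\cdot d-\dim\operatorname{End}(M)$. The condition therefore says that
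$$\Delta(Z):=d\cdot d+d\cdot g(Z)-\dim Z$$
is zero.

Choose a set $J\subseteq V$ of mutable vertices, and let $K$ be $\mathbb Q$ or $\mathbb Z$. Put $R_J=K[x_i^{\pm1}:i\notin J]$. Let $\mathcal A_J$ and $\mathcal U_J$ be the cluster algebra and the upper cluster algebra over $R_J$. Write $Q_J$ for the full subquiver on $J$, and $\Lambda_J$ for the Jacobian algebra of the restricted potential. A family is *supported in $J$* if $d$ and $v$ vanish outside $J$. Let
$$\mathcal B_J=\big(CC(Z): Z\text{ a τ⁻-reduced component supported in }J\big).$$

The $\Lambda_J$-modules are the $\Lambda$-modules supported in $J$. They are closed under extensions, so $g_i$ for $i\in J$, and hence $\Delta$, are the same over both algebras. Thus $\mathcal B_J$ is the set of generic functions with coefficients of [GLFS], where our $(Q,W)$ is written $(\widetilde Q,\widetilde S)$.

### The theorems

Let $\mu_k$ be the mutation of Derksen, Weyman and Zelevinsky [DWZ1].

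**Theorem A.** *Let $k$ be a vertex lying on no 2-cycle, and let $\Lambda'$ be the Jacobian algebra of $\mu_k(Q,W)$.*

1. *Every family $Z$ has a dense open subset $U$ with a regular map $\nu:U\to\operatorname{Rep}_{\Lambda'}(d',v')$ such that $\nu(M,v)\cong\mu_k(M,v)$ on $U$.*
2. *The family $\mu_kZ=\overline{\mathrm{GL}_{d'}\cdot\nu(U)}$ depends only on $Z$. It is a τ⁻-reduced component if and only if $Z$ is.*
3. *The map $Z\mapsto\mu_kZ$ is a bijection on families, hence on τ⁻-reduced components, and $\mu_k\mu_kZ=Z$.*
4. *$CC(\mu_kZ)$, computed in the mutated cluster, equals $CC(Z)$. Hence $\mathcal B_J$ is unchanged if $k\in J$.*

Neither non-degeneracy nor Jacobi-finiteness is assumed.

**Theorem B.** *Let $(Q,W)$ be non-degenerate. Suppose $Q_J$ is the quiver of a tagged triangulation of a connected, possibly punctured, surface with at least two boundary marked points. Then $\mathcal A_J=\mathcal U_J$, and $\mathcal B_J$ is an $R_J$-basis of this algebra.*

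There is no condition on the frozen part of $Q$, so all geometric coefficients are covered. These statements contain the main results of [GLFS]: Theorem 1.10 with Corollary 1.12, and Theorem 1.18.

### Previous proofs

Plamondon [P] proved mutation invariance for Jacobi-finite non-degenerate potentials, using cluster categories. In [GLFS] the general mutation theorem is proved by constructing $\nu$ from explicit minors. That proof then uses semicontinuity of the $E$-invariant, its mutation invariance [DWZ2], Voigt's lemma and the Auslander–Reiten formula.

The proof of Theorem B in [GLFS] combines Qin's basis theorem in full rank [Q1], Mills's maximal green sequences [Mi], Muller's theorem $\mathcal A=\mathcal U$ [Mu1, Mu2], and specialization from principal coefficients. Linear independence requires a separate construction of special triangulations.

Fei [F, Theorem D] has recently proved a more general basis theorem for arbitrary coefficients under a reachability hypothesis. It uses Qin's criterion, the theta basis [GHKK], and the independence of specialized theta functions [CMMM].

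### What is new

The contribution of this paper is the proofs.

- Theorem A becomes a comparison of two fibre dimensions over a common base. No property of the $E$-invariant or of $\tau$ is used.
- Theorem B becomes one induction (Proposition 5), carried out with the given coefficients. It gives independence, spanning and $\mathcal A=\mathcal U$ together. None of [Q1, Mi, Mu1, Mu2, GHKK, CMMM] is assumed.

Several ingredients are known, and we include their short proofs. Lemma 3 and the calculation for Theorem A(4) are from [DWZ2]. Lemma 4 is due to Plamondon [P]. The sink recursion, the argument for $\mathcal A=\mathcal U$ and the cutting of surfaces follow Muller [Mu1, Mu2]. The class of sink-recurrent quivers is from [GLSS]. Setting $\hat y$-variables to zero is Qin's freezing operator [Q2], which he uses to pass from a basis to a basis of a frozen algebra. Our induction runs in the opposite direction.

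We use no result of [GLFS], and we do not reprove its auxiliary results. Besides textbook material, we quote the following foundational facts.

- **(F1)** A quiver with potential and its reduced part have isomorphic Jacobian algebras, by a continuous isomorphism fixing the vertex idempotents [DWZ1, §4].
- **(F2)** There is an identification of the Jacobian algebra of $\mu_k^2(Q,W)$ with $\Lambda$ under which $\mu_k^2(M,v)\cong(M,v)$ [DWZ1, Theorems 5.7 and 10.13 and their proofs]. This is the identification meant in Theorem A(3).
- **(F3)** Finite-dimensionality of the Jacobian algebra is invariant under mutation [DWZ1, §6].
- **(F4)** The quivers of all tagged triangulations of a surface with boundary are mutation equivalent [FST].

## 2. A dimension criterion

For a module $M$ and a vertex $i$, consider the maps
$$\mathrm{In}_i=\bigoplus_{t(a)=i}M_{s(a)}\xrightarrow{\ \alpha_i\ }M_i\xrightarrow{\ \beta_i\ }\mathrm{Out}_i=\bigoplus_{s(b)=i}M_{t(b)}\xrightarrow{\ \gamma_i\ }\mathrm{In}_i .$$
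Here $\alpha_i$ and $\beta_i$ are given by the arrows. The $(a,b)$-block of $\gamma_i$ is the action of $\partial_{ba}W$, defined by $\partial_aW=\sum_b(\partial_{ba}W)\,b$. The relations for the arrows at $i$ say that $\gamma_i\beta_i=0$ and $\alpha_i\gamma_i=0$.

**Lemma 1.** *(a) We have $g_i(M,v)=\dim\ker\gamma_i-d_i+v_i$.*

*(b) A family $Z$ is a τ⁻-reduced component if and only if $\Delta(Z)=0$.*

*Proof.* For modules $L,M$, let $D(L,M)$ be the vector space of tuples $\xi_a:L_{s(a)}\to M_{t(a)}$ for which the matrices $\begin{pmatrix}M_a&\xi_a\\0&L_a\end{pmatrix}$ define a module. By the definition of $\gamma_i$, we have $D(S_i,M)=\ker\gamma_i$. Thus $\operatorname{Ext}^1(S_i,M)=\ker\gamma_i/\operatorname{im}\beta_i$. Since $\operatorname{Hom}(S_i,M)=\ker\beta_i$, this proves (a).

A submodule $L_1\subseteq L$ gives an exact sequence
$$0\to D(L/L_1,M)\to D(L,M)\to D(L_1,M).$$
Differentiating the relations shows that the tangent space of $\operatorname{Rep}_\Lambda(d,v)$ at $M$ lies in $D(M,M)$. A composition series of $M$ now gives
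$$\dim T_M\operatorname{Rep}_\Lambda(d,v)\le\sum_i d_i\dim\ker\gamma_i\le d\cdot d+d\cdot g(M,v).$$
If $\Delta(Z)=0$, the right side equals $\dim Z$ for general $M\in Z$. So $Z$ is a component, which proves (b). ∎

## 3. Proof of Theorem A

We drop the index $k$ from $\mathrm{In},\mathrm{Out},\alpha,\beta,\gamma$.

The premutation of $(Q,W)$ keeps the arrows not incident to $k$, which we call *old*. It adds an arrow $[ba]$ for each path $ba$ through $k$, and replaces the arrows $a,b$ at $k$ by reversed arrows $a^*,b^*$. Its potential is $[W]+\sum[ba]a^*b^*$, where $[W]$ arises from $W$ by replacing each $ba$ with $[ba]$. Its reduced part is $\mu_k(Q,W)$.

Mutation of modules is defined by passing through the isomorphism (F1), which we fix. Long paths vanish on modules of a given dimension, so this isomorphism induces equivariant isomorphisms of representation varieties. It preserves $g$ and $F$, and deleting 2-cycles does not change the $\hat y_j$. We may therefore take $\Lambda'$ to be the Jacobian algebra of the premutation. Primes refer to $\Lambda'$.

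### The core of a module

Let $Q^\circ$ be the premutated quiver with $k$ deleted. Consider nilpotent representations $N$ of $Q^\circ$ killed by $\partial_c[W]$ for every old arrow $c$. Such an $N$ determines $\mathrm{In}$, $\mathrm{Out}$ and two maps
$$\delta=([ba]):\mathrm{In}\to\mathrm{Out},\qquad \gamma=(\partial_{[ba]}[W]):\mathrm{Out}\to\mathrm{In}.$$
Reading off the remaining relations gives two parallel descriptions.

- A $\Lambda$-module is such an $N$ with a factorization $\delta=\beta\alpha$ through a space $M_k$, satisfying $\alpha\gamma=0$ and $\gamma\beta=0$.
- A $\Lambda'$-module is such an $N$ with a factorization $-\gamma=\beta'\alpha'$ through a space $M'_k$, satisfying $\alpha'\delta=0$ and $\delta\beta'=0$. Here $\gamma'_k=\delta$.

Nilpotence is automatic in both cases, because a path of length two through $k$ acts as a combination of paths of positive length in $Q^\circ$.

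A *core* is a triple $(N,A,B)$ with subspaces
$$\operatorname{im}\gamma\subseteq A\subseteq\ker\delta,\qquad \operatorname{im}\delta\subseteq B\subseteq\ker\gamma .$$
The core of a $\Lambda$-module is $(N,\ker\alpha,\operatorname{im}\beta)$. The core of a $\Lambda'$-module is $(N,\operatorname{im}\beta',\ker\alpha')$. Put
$$h=\dim\ker\beta,\qquad \ell=\dim\operatorname{coker}\alpha,\qquad w=\dim\big(\ker\beta/(\ker\beta\cap\operatorname{im}\alpha)\big),$$
and define $h',\ell',w'$ in the same way from $\alpha',\beta'$.

**Lemma 2.** *Fix a core and $w\ge0$. The $\Lambda$-modules with these data have*
$$d_k=\dim(\mathrm{In}/A)+\dim(B/\operatorname{im}\delta)+w.$$
*They form one $\mathrm{GL}_{d_k}$-orbit, of dimension $d_k^2-h\ell$. The symmetric statement holds for $\Lambda'$.*

*Proof.* Write $B=\operatorname{im}\delta\oplus B_0$. One such module has $M_k=\mathrm{In}/A\oplus B_0\oplus\mathbb C^w$, with $\alpha$ the projection onto the first summand and $\beta=(\delta,\mathrm{incl},0)$. Any other has this form: identify $\operatorname{im}\alpha$ with $\mathrm{In}/A$, lift $B_0$ through $\beta$, and choose a complement to their sum inside $\ker\beta$.

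The injection $\mathrm{In}/A\to\mathbb C^{d_k}$ has $d_k(d_k-\ell)$ parameters. The map $\beta$ is then prescribed on $\operatorname{im}\alpha$. Extending it to a surjection onto $B$ takes $\ell(d_k-h)$ parameters. The sum is $d_k^2-h\ell$. ∎

The mutation of $(M,v)$ in [DWZ1, (10.6)–(10.10)] keeps $N$ and the $v_j$ for $j\ne k$. It sets $v'_k=w$ and
$$M'_k=\frac{\ker\gamma}{\operatorname{im}\beta}\oplus\operatorname{im}\gamma\oplus\frac{\ker\alpha}{\operatorname{im}\gamma}\oplus\mathbb C^{v_k}.$$
After a choice of splittings, $\alpha'$ maps $\mathrm{Out}/\operatorname{im}\beta$ isomorphically onto the first two summands. The map $\beta'$ sends the middle two summands isomorphically onto $\ker\alpha$ and kills the others. Hence

> *mutation keeps the core and interchanges $w$ and $v_k$.*

By Lemma 2, this property determines $\mu_k(M,v)$ up to isomorphism.

**Lemma 3.** *Under mutation, $g_k=h'-h=-g'_k$, and for $j\neq k$,*
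$$g'_j=g_j-h\,\#\{j\to k\}+h'\,\#\{k\to j\},$$
*where arrows are counted in $Q$.*

*Proof.* We use Lemma 1(a). We have $h=d_k-\dim B$ and $h'=\dim\ker\gamma-\dim B+v_k$, so $g_k=h'-h$. By symmetry $g_k'=h-h'$.

Let $j\ne k$, and let $O$ be the part of $\mathrm{Out}_j$ indexed by old arrows. The $r\ge0$ arrows between $j$ and $k$ all point the same way. Below, $\varphi$ and $\psi$ denote blocks of second derivatives of $[W]$, evaluated on $N$.

If the arrows go from $j$ to $k$, then $\gamma_j$ is defined on $O\oplus M_k^r$ and $\gamma_j'$ on $O\oplus\mathrm{Out}^r$, by
$$\gamma_j(o,m)=\varphi o+\psi\beta^{\oplus r}m,\qquad \gamma'_j(o,u)=(\varphi o+\psi u,\ \alpha'^{\oplus r}u).$$
Since $\ker\alpha'=\operatorname{im}\beta$, the map $(o,m)\mapsto(o,\beta^{\oplus r}m)$ sends $\ker\gamma_j$ onto $\ker\gamma'_j$. Its kernel has dimension $rh$.

If the arrows go from $k$ to $j$, then $\gamma_j$ is defined on $O$ and $\gamma'_j$ on $O\oplus (M'_k)^r$, by
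$$\gamma_j(o)=(\varphi o,\ \alpha^{\oplus r}\psi o),\qquad \gamma'_j(o,m')=(\varphi o,\ \psi o+\beta'^{\oplus r}m').$$
Since $\operatorname{im}\beta'=\ker\alpha$, projection to $O$ sends $\ker\gamma'_j$ onto $\ker\gamma_j$. Its kernel has dimension $rh'$. ∎

### Proof of (1)–(3)

Fix the dimension vector of $N$, the ranks of $\delta$ and $\gamma$, the dimensions of $A$ and $B$, and the values of $w$ and $v$. The cores with these invariants form a variety $Y$, locally closed in the product of an affine space and two Grassmannians. The decorated $\Lambda$-modules with these invariants form a locally closed stratum $X$. Let $X'$ be the corresponding stratum for $\Lambda'$, with $w$ and $v_k$ interchanged. Taking cores gives morphisms
$$X\xrightarrow{\ \pi\ }Y\xleftarrow{\ \pi'\ }X'.$$

The ranks are constant. So, Zariski locally on $Y$, there are frames of $\mathrm{In}$ and $\mathrm{Out}$ in which $\delta$, $A$ and $B$ are constant. Thus $\pi$ is a locally trivial bundle whose fibre is the irreducible orbit of Lemma 2. The same holds for $\pi'$, using $\gamma$ in place of $\delta$.

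Every family meets exactly one stratum in a dense open subset. It is therefore of the form $Z=\overline{\pi^{-1}(C)}$ for unique invariants and a unique irreducible closed $C\subseteq Y$ stable under $\prod_{j\ne k}\mathrm{GL}_{d_j}$. Every such $C$ occurs, and the same is true for $\Lambda'$. Hence
$$Z=\overline{\pi^{-1}(C)}\ \longmapsto\ Z'=\overline{\pi'^{-1}(C)}$$
is a bijection on families.

Choose a section $\sigma$ of $\pi'$ over an open set $Y_0$ meeting $C$. Then $U=\pi^{-1}(C\cap Y_0)$ and $\nu=\sigma\pi$ prove (1).

For any $U,\nu$ as in (1), the set $\mathrm{GL}_{d'}\cdot\nu(U\cap X)$ lies in $\pi'^{-1}(C)$ and contains its dense subset $\pi'^{-1}(\pi(U\cap X))$. So $\mu_kZ=Z'$. In particular, a general point of $Z'$ is the mutation of a general point of $Z$, and (F2) completes (3).

For (2), by Lemma 1(b) it remains to show $\Delta(Z')=\Delta(Z)$. Lemma 2 gives
$$\dim Z-d_k^2+h\ell=\dim C=\dim Z'-d_k'^2+h'\ell'. \tag{3.1}$$
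From $\ker\alpha=\operatorname{im}\beta'$ and $\ker\alpha'=\operatorname{im}\beta$ we get
$$\dim\mathrm{In}=d_k+d_k'-\ell-h',\qquad \dim\mathrm{Out}=d_k+d'_k-\ell'-h .$$
Lemma 3 then gives
$$d'\cdot g'-d\cdot g=(d_k+d'_k)(h-h')-h\dim\mathrm{In}+h'\dim\mathrm{Out}=h\ell-h'\ell'. \tag{3.2}$$
Equations (3.1) and (3.2) give $\Delta(Z')=\Delta(Z)$.

### Proof of (4)

It suffices to show $CC(\mu_k(M,v))=CC(M,v)$ for every $(M,v)$. We recall the calculation of [DWZ2, Lemma 5.2], to make clear that it needs no non-degeneracy.

Put $p=\prod_{i\to k}x_i$ and $y=\hat y_k$, so that $x_kx'_k=p(1+y)$. Lemma 3 gives
$$x'^{g'}=x^g\,y^{h'}(1+y)^{h-h'}. \tag{3.3}$$

A subrepresentation $L\subseteq N$ of dimension vector $e$ determines subspaces $L_{\rm in}\subseteq\mathrm{In}$ and $L_{\rm out}\subseteq\mathrm{Out}$, of dimensions $m$ and $n$. The exchange relation gives $\hat y'_k=y^{-1}$ and $\hat y'^e=\hat y^ey^m(1+y)^{n-m}$. Put $s=\dim(L_{\rm in}\cap A)$ and $t=\dim(L_{\rm out}\cap B)$.

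The submodules of $M$ restricting to $L$ correspond to the subspaces between $\alpha(L_{\rm in})$ and $\beta^{-1}(L_{\rm out})$. For $M'$ they correspond to the subspaces between $\alpha'(L_{\rm out})$ and $\beta'^{-1}(L_{\rm in})$. Euler characteristics of Grassmannians are binomial coefficients. So the contributions of $L$ to $F_M(\hat y)$ and $F_{M'}(\hat y')$ are
$$\hat y^e\,y^{m-s}(1+y)^{h+s+t-m}\qquad\text{and}\qquad \hat y'^e\,y^{t-n}(1+y^{-1})^{h'+s+t-n}.$$
The second is the first multiplied by $y^{-h'}(1+y)^{h'-h}$. This factor is independent of $L$ and cancels the factor in (3.3). Integrating over $L$ with respect to Euler characteristic proves (4). ∎

## 4. General kernels

Suppose $\Lambda_J$ is finite-dimensional. Let $I_i$, for $i\in J$, be its indecomposable injective modules, and put $I^{\mathbf a}=\bigoplus I_i^{a_i}$. In this section all modules and $g$-vectors are taken over $\Lambda_J$.

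**Lemma 4** (Plamondon). *For each $g\in\mathbb Z^J$ there is exactly one τ⁻-reduced component $Z_g$ with $g(Z_g)=g$. If $g=\mathbf b-\mathbf a$ with $\mathbf a,\mathbf b\in\mathbb N^J$, then $F_{Z_g}=F_{\ker f}$ for general $f\in H=\operatorname{Hom}(I^{\mathbf a},I^{\mathbf b})$.*

*Proof.* The multiplicities of $I_i$ in the minimal injective presentation of $M$ are $\dim\operatorname{Hom}(S_i,M)$ and $\dim\operatorname{Ext}^1(S_i,M)$. All other injective presentations arise by adding summands $I\xrightarrow{\sim}I$ and $0\to I$.

Let $Z$ be a family with $g(Z)=g$ whose general member embeds in $I^{\mathbf a}$. Let $Z^\circ$ be any sufficiently small dense open invariant subset. Consider the variety of exact sequences
$$0\to M\xrightarrow{\iota}I^{\mathbf a}\xrightarrow{f}I^{\mathbf b},\qquad M\in Z^\circ .$$
It is nonempty by the first paragraph. The map $\iota$ ranges over an open subset of a vector bundle of rank $d\cdot\mathbf a$. Then $f\in\operatorname{Hom}(I^{\mathbf a}/\iota M,I^{\mathbf b})$ ranges over an open subset of a vector bundle of rank $\dim H-d\cdot\mathbf b$. So this variety is irreducible of dimension $\dim Z+\dim H-d\cdot g$.

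Its nonempty fibres over $H$ are copies of $\mathrm{GL}_d$. Its image in $H$ therefore has codimension $\Delta(Z)$. By Lemma 1(b),
$$Z\text{ is a τ⁻-reduced component}\iff \ker f\in Z^\circ\text{ for general }f\in H. \tag{4.1}$$

For existence, take the maps $f$ of maximal rank, each with a basis of its kernel at every vertex. They form an irreducible variety that maps to a module variety. Let $Z$ be the closure of the image. Decorate it by $v=g-g(M,0)$ for general $M\in Z$, which is nonnegative by the first paragraph. By (4.1), $Z$ is a τ⁻-reduced component, and it has the stated $F$-polynomial.

For uniqueness, apply (4.1) to two τ⁻-reduced components with the same $g$, taking $\mathbf a$ large enough for both. Arbitrarily small invariant dense open subsets of the underlying module components then meet. So these components coincide, and $g$ determines the decoration. ∎

## 5. The induction

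From now on $(Q,W)$ is non-degenerate. Iterating Theorem A shows that $\mathcal B_J$ is the same in every seed, so $\mathcal B_J\subseteq\mathcal U_J$. It contains all mutable cluster variables, since $x_i=CC(0,e_i)$. Hence $\mathcal A_J\subseteq\mathcal U_J$.

Call $J$ *good* if $\Lambda_J$ is finite-dimensional, $\mathcal A_J=\mathcal U_J$, and $\mathcal B_J$ is an $R_J$-basis of $\mathcal U_J$. The empty set is good. Goodness is invariant under mutation at a vertex of $J$. This follows from Theorem A and (F3), because premutation commutes with restriction to $J$.

When $\Lambda_J$ is finite-dimensional, define
$$G_J(g)=x^g\,F_{Z_{g|_J}}(\hat y)\qquad(g\in\mathbb Z^V).$$
By Lemma 4, these are exactly the products of members of $\mathcal B_J$ with frozen Laurent monomials. So $\mathcal B_J$ is an $R_J$-basis of $\mathcal U_J$ if and only if the $G_J(g)$ form a $K$-basis.

**Proposition 5.** *Let $k$ be a sink of $Q_J$, possibly isolated, and let $T$ be its set of neighbours in $J$. If $J'=J\setminus\{k\}$ and $J''=J'\setminus T$ are good, then $J$ is good.*

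*Proof.* No cycle of $Q_J$ passes through $k$. Hence $\Lambda_J$ is spanned by the idempotent at $k$, by $\Lambda_{J'}$, and by the spaces $a\Lambda_{J'}$ for arrows $a$ ending at $k$. So it is finite-dimensional.

Grade Laurent polynomials by the exponent of $x_k$. For $j\in J$, the degree of $\hat y_j$ is positive if $j\in T$ and zero otherwise. In particular $G_{J''}(g)$ is homogeneous of degree $g_k$. Write $[n]_+=\max(n,0)$. As before, put $y=\hat y_k$ and $p=\prod_{i\to k}x_i$.

**Step 1: lowest terms.** We claim that
$$G_J(g)=G_{J'}(g)\quad\text{if }g_k\ge0, \tag{5.1}$$
$$G_J(g)=(1+y)^{[-g_k]_+}\,G_{J''}(g)+\text{terms of degree}>g_k, \tag{5.2}$$
$$G_{J'}(g)=G_{J''}(g)+\text{terms of degree}>g_k. \tag{5.3}$$

Let $M$ be the kernel of a general map $I^{\mathbf a}\to I^{\mathbf b}$ over $\Lambda_J$, where $a_i=[-g_i]_+$ and $b_i=[g_i]_+$.

For $L\subseteq J$, let $t_LM$ be the largest submodule supported in $L$. The functor $t_L$ is left exact. It sends $I_i$ to the injective $\Lambda_L$-module at $i$ if $i\in L$, and to zero otherwise. The linear map
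$$\operatorname{Hom}(I^{\mathbf a},I^{\mathbf b})\to\operatorname{Hom}(t_LI^{\mathbf a},t_LI^{\mathbf b})$$
is surjective because $I^{\mathbf b}$ is injective. So $t_LM$ is again a general kernel, and Lemma 4 gives $G_L(g)=x^gF_{t_LM}(\hat y)$.

Since $k$ is a sink, $\dim(I_i)_k$ is $1$ for $i=k$ and $0$ otherwise. One of $a_k,b_k$ is zero, so $\dim M_k=[-g_k]_+$. If $g_k\ge0$, then $M=t_{J'}M$, which proves (5.1).

The terms of $G_J(g)$ of degree $g_k$ come from the submodules of $M$ vanishing on $T$. All other terms have larger degree. No arrow joins $k$ to $J''$, so these submodules are the direct sums of a subspace of $M_k$ and a submodule of $t_{J''}M$. This proves (5.2). The same argument applied to $t_{J'}M$ proves (5.3).

**Step 2: independence.** Suppose there is a nontrivial linear relation among the $G_J(g)$, and let $n$ be the least value of $g_k$ that occurs. Take the part of degree $n$ and cancel the nonzero factor $(1+y)^{[-n]_+}$. By (5.2) we obtain a nontrivial relation among the $G_{J''}(g)$. This is impossible, since $J''$ is good.

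**Step 3: divisibility.** Let $f=\sum_nc_nx_k^n\in\mathcal U_J$, with each $c_n$ independent of $x_k$. We claim that
$$c_n=(1+y)^{[-n]_+}u_n\quad\text{with }u_n\in\mathcal U_{J''}\text{ of degree }0. \tag{5.4}$$

Mutations in $J''$ do not involve $x_k$. They change neither the arrows at $k$ nor the variables adjacent to $k$. So every cluster they produce has the form $(\mathbf z,x_k)$, with $\mathbb Q(\mathbf z)=\mathbb Q(x_i:i\ne k)$. Its mutation at $k$ is $(\mathbf z,x_k')$, always with the same $x'_k=p(1+y)/x_k$. Now
$$f=\sum_nc_nx_k^n=\sum_nc_np^n(1+y)^n(x_k')^{-n}$$
is Laurent in both clusters. Since $p$ is a monomial in $\mathbf z$, both $c_n$ and $c_n(1+y)^n$ are Laurent in $\mathbf z$. This proves (5.4).

**Step 4: spanning.** Suppose $f\in\mathcal U_J$ has lowest degree $n<0$. Since $J''$ is good, the homogeneous element $u_nx_k^n\in\mathcal U_{J''}$ is a combination of the $G_{J''}(g)$ with $g_k=n$. Subtract from $f$ the same combination of the $G_J(g)$. By (5.2) and (5.4), this raises the lowest degree. After at most $-n$ such subtractions, we may assume that $f$ has no terms of negative degree.

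Now expand $f\in\mathcal U_J\subseteq\mathcal U_{J'}$ in the basis $G_{J'}(g)$. By (5.3) and the independence of the $G_{J''}(g)$, the least $g_k$ in this finite expansion is the lowest degree of $f$. So only vectors with $g_k\ge0$ occur. By (5.1), this is an expansion in the $G_J(g)$.

**Step 5: $\mathcal A_J=\mathcal U_J$.** Let $f\in\mathcal U_J$. First,
$$f\in\mathcal U_{J'}=\mathcal A_{J'}\subseteq\mathcal A_J[x_k^{-1}].$$
Next, $\mathcal U_{J''}=\mathcal A_{J''}$ is generated by $x_k^{\pm1}$ and by elements of degree zero that lie in $\mathcal A_J[p^{-1}]$. Hence every $u_n$ in (5.4) lies in $\mathcal A_J[p^{-1}]$, and so does
$$f=\sum_{n\ge0}u_nx_k^n+\sum_{n<0}u_n(x'_k/p)^{-n}.$$
Thus $x_k^mf$ and $p^mf$ lie in $\mathcal A_J$ for large $m$. Since $k$ is a sink of $Q_J$, the element $x_kx_k'-p=\prod_{k\to i}x_i$ is a frozen monomial, hence a unit. So $x_k^m$ and $p^m$ generate the unit ideal of $\mathcal A_J$, and $f\in\mathcal A_J$. ∎

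The *sink-recurrent* quivers form the smallest mutation-closed class of 2-acyclic quivers that contains the empty quiver and obeys the following rule. If $k$ is a sink of $\Gamma$ with neighbour set $T$, and both $\Gamma\setminus\{k\}$ and $\Gamma\setminus(T\cup\{k\})$ are in the class, then so is $\Gamma$.

Proposition 5 and the mutation invariance of goodness give:

**Corollary 6.** *If $Q_J$ is sink-recurrent, then $\mathcal A_J=\mathcal U_J$ and $\mathcal B_J$ is an $R_J$-basis of it.*

## 6. Surfaces

**Lemma 7.** *The quiver of a connected triangulated surface $\Sigma$ with at least two boundary marked points is sink-recurrent.*

*Proof.* We induct on the number of arcs, allowing the triangle, whose quiver is empty. By (F4) we may choose the triangulation.

Acyclic quivers are sink-recurrent, directly from the definition. This covers unpunctured discs (type $A$), the unpunctured annulus with two marked points (the Kronecker quiver), and the once-punctured bigon (two isolated vertices). Assume that $\Sigma$ is none of these.

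*Suppose $\Sigma$ has a puncture.* Then it is obtained from a surface $\Sigma_0$ with one puncture fewer by gluing a once-punctured bigon to a boundary segment $e$. Triangulate $\Sigma_0$. Since $\Sigma_0$ has at least two boundary marked points, $e$ does not enclose a self-folded triangle.

Triangulate the bigon using a self-folded triangle with inner arc $k$ and enclosing loop $k'$. Each of $k,k'$ is joined by one arrow to $e$, and to no other vertex. Base the loop at the corner of the bigon that makes $k$ a sink.

Deleting $k$ gives the quiver of $\Sigma$ cut along $k$, which is $\Sigma_0$ with two triangles attached. This quiver is sink-recurrent by induction. Deleting $k$ and $e$ gives the quiver of $\Sigma_0$ together with the isolated vertex $k'$. This is sink-recurrent by induction and the rule applied to $k'$. The rule now applies to $k$.

*Suppose $\Sigma$ has no punctures.* There is a nonseparating simple path joining interior points of two different boundary segments. Indeed, if there are two boundary components, join them. Otherwise the genus is positive and the boundary has at least two segments, so join two of them by a path running over a handle.

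Cutting along this path gives a connected surface $\Sigma_0$ with the same marked points. We recover $\Sigma$ by gluing two opposite sides of a quadrilateral to two distinct boundary segments $e_1,e_2$ of $\Sigma_0$. The surface $\Sigma_0$ is not a bigon, since we excluded the annulus with two marked points.

Triangulate $\Sigma_0$, and add $e_1$, $e_2$ and a diagonal $k$ of the quadrilateral. The other two sides of the quadrilateral lie on the boundary, so the neighbours of $k$ are $e_1$ and $e_2$. One choice of diagonal is a source and the other is a sink. Choose the sink.

Deleting $k$ gives the quiver of $\Sigma_0$ with two triangles attached. Deleting $k,e_1,e_2$ gives the quiver of $\Sigma_0$. Both are sink-recurrent by induction, so the rule applies to $k$. ∎

Corollary 6 and Lemma 7 prove Theorem B. ∎

## References

- **[CMMM]** M.-W. Cheung, T. Magee, T. Mandel, G. Muller, *Valuative independence and cluster theta reciprocity*, arXiv:2505.09585.
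- **[DWZ1]** H. Derksen, J. Weyman, A. Zelevinsky, *Quivers with potentials and their representations I: Mutations*, Selecta Math. 14 (2008), 59–119.
- **[DWZ2]** H. Derksen, J. Weyman, A. Zelevinsky, *Quivers with potentials and their representations II: Applications to cluster algebras*, J. Amer. Math. Soc. 23 (2010), 749–790.
- **[F]** J. Fei, *Ramified quivers with potentials, monodromy characters, and cluster bases I*, arXiv:2610.09868.
- **[FST]** S. Fomin, M. Shapiro, D. Thurston, *Cluster algebras and triangulated surfaces. Part I: Cluster complexes*, Acta Math. 201 (2008), 83–146.
- **[GHKK]** M. Gross, P. Hacking, S. Keel, M. Kontsevich, *Canonical bases for cluster algebras*, J. Amer. Math. Soc. 31 (2018), 497–608.
- **[GLFS]** C. Geiß, D. Labardini-Fragoso, J. Schröer, *Generic Caldero–Chapoton functions with coefficients and applications to surface cluster algebras*, arXiv:2007.05483.
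- **[GLSS]** P. Galashin, T. Lam, M. Sherman-Bennett, D. Speyer, *Braid variety cluster structures, I: 3D plabic graphs*, arXiv:2210.04778.
- **[Mi]** M. Mills, *Maximal green sequences for quivers of finite mutation type*, Adv. Math. 319 (2017), 182–210.
- **[Mu1]** G. Muller, *Locally acyclic cluster algebras*, Adv. Math. 233 (2013), 207–247.
- **[Mu2]** G. Muller, *$\mathcal A=\mathcal U$ for locally acyclic cluster algebras*, SIGMA 10 (2014), 094.
- **[P]** P.-G. Plamondon, *Generic bases for cluster algebras from the cluster category*, Int. Math. Res. Not. (2013), 2368–2420.
- **[Q1]** F. Qin, *Bases for upper cluster algebras and tropical points*, arXiv:1902.09507.
- **[Q2]** F. Qin, *Applications of the freezing operators on cluster algebras*, arXiv:2407.03186.
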